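\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}[1]{\langle #1\rangle_F}
\begin{document}
\title{Supersolidity of a dipolar Fermi gas in a three-dimensional optical lattice at arbitrarily weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a half-filled single-component dipolar Fermi gas in a three-dimensional optical lattice has a supersolid phase at arbitrarily weak coupling, within zero-temperature Hartree-Fock-Bogoliubov theory. Pairing of $p_z$ symmetry coexists with a crystal of loop currents at wavevector $(\pi,\pi,\pi)$. The energy is minimized over quasi-free states of every period, with no ansatz for the order, and the condensation energy, order parameters and phase boundaries are obtained exactly to leading order. The result holds in a cubic lattice with anisotropic hopping when exchange and pairing are restricted to nearest neighbors, and in a tetragonal lattice with the untruncated dipolar interaction. In the isotropic lattice, the same currents preempt the previously reported continuous transition from supersolid to insulator.
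\end{abstract}
\maketitle

\section{Introduction}
Degenerate Fermi gases of magnetic atoms~\cite{Lu} and polar molecules~\cite{DeMarco} raise the question of whether one fermionic component can be crystalline and superfluid at once. Mean-field calculations find such supersolids in two dimensions, on a lattice~\cite{Gadsbolle} and in the continuum~\cite{Wu}. Dipolar fermions are also predicted to show bond order on the square lattice~\cite{Bhongale}, circulating currents in bilayers~\cite{Kolezhuk}, and interlayer pairing in stacks~\cite{Potter}.

For the half-filled cubic lattice, Zeng and Yin~\cite{ZY} solved the Hartree-Fock-Bogoliubov (HFB) equations numerically. They found $p_z$ pairing together with a charge-density wave (CDW) at $(\pi,\pi,0)$ for couplings $0.84<J<1.00$. Their calculation considers a chosen set of orders, keeps exchange and pairing only between nearest neighbors, and has no small parameter. They concluded that the CDW needs a finite coupling because the Fermi surface is not nested.

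The Fermi surface is, however, perfectly nested at $Q=(\pi,\pi,\pi)$. The direct interaction vanishes there in a cubic lattice, but the exchange interaction does not, and it favors staggered loop currents. This order is known as the staggered flux state or $d$-density wave (DDW)~\cite{Affleck,Nersesyan,Nayak}. Its coexistence with singlet $d$-wave pairing has been studied for the cuprates~\cite{CLMN,NP}.

In this work we show that these currents produce a dipolar supersolid at every sufficiently small $J$. Theorem~\ref{main} improves on Ref.~\cite{ZY} in three ways. It removes the coupling threshold. It is proved against all periodic quasi-free states, including long-period and phase-separated ones. In a tetragonal lattice it needs no truncation of the interaction. The supersolid differs from that of Ref.~\cite{ZY}: translation symmetry is broken by the bond currents, while the site density stays uniform. Proposition~\ref{iso} shows that the currents also change the phase diagram of Ref.~\cite{ZY} itself.

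We use three known ideas: the reduction of weak-coupling BCS theory to an operator on the Fermi surface~\cite{FHNS,HS}, operator positivity as a test of global minimality~\cite{DGHL}, and Lieb-Thirring bounds for a perturbed Fermi sea~\cite{FLLS}. The first two were developed without direct and exchange terms. Our main technical step, Lemma~\ref{LT}, is a refinement of the third that controls the direct term on the scale of the condensation energy.

\section{Model Hamiltonian and unrestricted Hartree-Fock-Bogoliubov approximation}
The lattice constants are $a,a,ca$ and the hopping amplitudes are $t,t,\kappa t$, with $0<\kappa<2$. The dipole moments $d_0$ point along $z$. With $t=a=1$, the Hamiltonian is
\begin{equation}
H=\sum_k\varepsilon_0(k)a_k^\dagger a_k+\frac J2\sum_{i\ne j}v(i-j)(n_i-\tfrac12)(n_j-\tfrac12),
\end{equation}
where $J=d_0^2/(ta^3)$ and
\[
\varepsilon_0=-2(\cos k_x+\cos k_y+\kappa\cos k_z),\qquad
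v(r)=\frac{x^2+y^2-2c^2z^2}{(x^2+y^2+c^2z^2)^{5/2}}.
\]
We set $v(0)=0$ and $G=J/2$. The lattice Fourier transform $\hat v$ is bounded, and it is continuous away from the origin.

A quasi-free state~\cite{BLS} is specified by $g_{ij}=2\langle a_j^\dagger a_i\rangle-\delta_{ij}$ and $f_{ij}=2\langle a_ja_i\rangle$, subject to
\begin{equation}\label{S}
S=\begin{pmatrix}g&f\\ f^\dagger&-g^*\end{pmatrix}=S^\dagger,\qquad S^2\le1 .
\end{equation}
We admit every half-filled state that is periodic with some period, however large. No estimate below depends on the period. We write $\av$ for the average over sites, $\tau$ for the trace per site, and $\int$ for the average over the Brillouin zone. The energy per site is
\begin{equation}\label{energy}
e=\tfrac12\tau(\varepsilon_0g)+\frac G4\av_j\sum_r u(r)\big(|f_{j+r,j}|^2-|g_{j+r,j}|^2\big)+e_H,
\qquad e_H=\frac G4\sum_{p\ne0}\hat v(p)|\hat m_p|^2,
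\end{equation}
where $\hat m_p$ are the Fourier coefficients of $m_j=g_{jj}$. We treat two cases, each with a control parameter $\nu$.
\begin{itemize}
\item[(A)] The lattice is cubic, $c=1$, and $\nu=\kappa$. As in Ref.~\cite{ZY}, $u=v$ for nearest neighbors and $u=0$ otherwise.
\item[(B)] Nothing is truncated, $u=v$. The ratio $\kappa>0$ is fixed and sufficiently small, and $\nu=c$.
\end{itemize}

We identify a translation-invariant operator with its function of $k$ or of $r$, and let $u$ act by multiplication in $r$. The normal state has $f=0$, $g=-\xi_N$ and energy $e_N$, where
\begin{equation}\label{normal}
\xi_N=\sgn\varepsilon,\qquad \varepsilon=\varepsilon_0+Gu\,\xi_N .
\end{equation}
Its dispersion is even and obeys $\varepsilon(k+Q)=-\varepsilon(k)$.

The ordered states that turn out to be optimal have the form
\begin{equation}\label{state}
g=\frac{-\varepsilon+iWU}{\mathcal E},\qquad f=\frac{\Delta}{\mathcal E},\qquad
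\mathcal E=\sqrt{\varepsilon^2+W^2+\Delta^2},
\end{equation}
with $U=(-1)^{x+y+z}$. Here $W(k)$ is real and even, $\Delta(k)$ is real and odd, and both change sign under $k\to k+Q$. Since $U$ anticommutes with $\varepsilon$, $W$ and $\Delta$, this state has $S^2=1$ and $m_j=0$. The field $W$ drives staggered currents and $\Delta$ is the pairing gap.

To compare it with other states we use an exact identity. Take any even function $E(k)\ge|\varepsilon(k)|$, put $\xi=\varepsilon/E$, and write an arbitrary state as $g=-\xi+y$. Let $y_j(r)=y_{j+r,j}$ and $f_j(r)=f_{j+r,j}$, and define
\begin{gather*}
D=\tau[E(1-g^2-ff^\dagger)]\ge0,\qquad B=\tau[E(y^2+ff^\dagger)],\\
\mathcal Q=\av_j\big[\langle y_j,(E-Gu)y_j\rangle+\langle f_j,(E+Gu)f_j\rangle\big].
\end{gather*}
Expanding $g^2$ gives $2\tau(\varepsilon y)=B+D-\int E(1-\xi^2)$. Hence
\begin{equation}\label{identity}
e=e_0+\tfrac12\tau[(\varepsilon_0+Gu\xi-\varepsilon)y]+\tfrac14(D+\mathcal Q)+e_H,
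\end{equation}
where $e_0=-\frac12\int\varepsilon_0\xi-\frac G4\sum_ru(r)\xi(r)^2-\frac14\int E(1-\xi^2)$ does not depend on the state. The identity holds for any real even $\varepsilon$. If $E\pm Gu\ge0$, then $\mathcal Q\ge0$ whatever the spatial structure of the state.

\section{Phase diagram}
Let $N=\int\delta(\varepsilon_0)$, and let $\F{\cdot}$ be the average with the Fermi-surface measure $\mu=\delta(\varepsilon_0)/N$. Let $\mathcal U$ be the operator on $L^2(\mu)$ with kernel $\hat u(k-k')$. Its negative eigenvalues drive pairing and its positive eigenvalues drive density waves. The following is proved in Appendix~\ref{appA}.

\begin{lemma}\label{FS}
In each of the cases (A) and (B) there is a compact interval $I$ of values of $\nu$ on which the following hold.

(a) The largest eigenvalue $\lambda_d>0$ and the lowest eigenvalue $-\lambda_p<0$ of $\mathcal U$ are simple. The difference $\lambda_p-\lambda_d$ has opposite signs at the two ends of $I$.

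(b) The real normalized eigenfunctions $\phi_d$ and $\phi_p$ change sign under $k\to k+Q$. The function $\phi_d$ is even in $k$ and odd under $k_x\leftrightarrow k_y$. The function $\phi_p$ is odd in $k$ and in $k_z$. Their squares are linearly independent, and $C_d=\F{\phi_d\cos k_x}$ and $C_p=\F{\phi_p\sin k_z}$ are nonzero.

(c) $\hat v(Q)\ge0$.
\end{lemma}

In case (A), $\phi_p\propto\sin k_z$ and $\phi_d\propto d_k=(\cos k_x-\cos k_y)/2$, and the eigenvalues cross at $\kappa\approx0.18$. In case (B) they cross at $c\approx0.63$ when $\kappa\to0$. These two numbers are not used in the proofs.

Define the ordering scale $\sigma_p$ as the smallest $\sigma'$ for which $\sqrt{\varepsilon^2+\sigma'^2}+Gu\ge0$. Define $\sigma_d$ in the same way with $-Gu$. As $J\to0$,
\begin{equation}\label{scales}
\ln(1/\sigma_{p,d})=\frac{1+o(1)}{NJ\lambda_{p,d}} .
\end{equation}
Put $\sigma=\sqrt{\sigma_p\sigma_d}$ and $b=\ln(\sigma_p/\sigma_d)$. The phase diagram is governed by the function
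\begin{equation}
\Phi(X,Y)=\F{M^2(\ln M^2-1)}-b(X-Y),\qquad M^2=X\phi_p^2+Y\phi_d^2,
\end{equation}
on $X,Y\ge0$. It is strictly convex and coercive, so it has a unique minimizer, which is not $(0,0)$.

\begin{theorem}\label{main}
In case (A) or (B), let $J\to0$ along a sequence on which $\nu\in I$ and $b$ have finite limits. Evaluate $N$, $\phi_{p,d}$, $\lambda=\lambda_p=\lambda_d$ and $\Phi$ at the limit, and let $(X,Y)$ minimize $\Phi$.

(i) The infimum of the energy over all states is
\begin{equation}\label{cond}
\inf e=e_N-\tfrac14N\sigma^2\,[X+Y+o(1)].
\end{equation}
It is reached to this accuracy by a state of the form \eqref{state} with $\Delta/\sigma\to\sqrt X\phi_p$ and $W/\sigma\to\sqrt Y\phi_d$.

(ii) For any sequence of states with the energy \eqref{cond}, define the local pairing and current strengths
\[
P_j=\Big|\frac{J\lambda}{\sigma C_p}\langle a_ja_{j+\hat z}\rangle\Big|^2,\qquad
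I_j=\Big|\frac{J\lambda}{\sigma C_d}\,{\rm Im}\langle a_j^\dagger a_{j+\hat x}\rangle\Big|^2 .
\]
Let $[\,\cdot\,]_j$ be the average over a cube of side $\ell$ around $j$, where $\ell\sigma\to\infty$. Then
\[
\av_j\big|[P]_j-X\big|\to0,\qquad \av_j\big|[I]_j-Y\big|\to0 .
\]
The Fourier weight of ${\rm Im}\langle a_j^\dagger a_{j+\hat x}\rangle$ outside any fixed neighborhood of $Q$ is $o(\sigma^2/J^2)$.
\end{theorem}

The proof is in Appendices~\ref{appB} and~\ref{appC}. Part (ii) says that almost every region much larger than the coherence length $1/\sigma$ carries the same amounts of the two orders. It therefore excludes phase separation.

It remains to minimize $\Phi$. The minimizer obeys
\begin{equation}\label{KKT}
\F{\phi_p^2\ln M^2}\ge b,\qquad \F{\phi_d^2\ln M^2}\ge-b,
\end{equation}
with equality in the first relation if $X>0$ and in the second if $Y>0$. For $0\le\theta\le1$ define
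\begin{equation}
b_\theta=\tfrac12\F{(\phi_p^2-\phi_d^2)\ln[\theta\phi_p^2+(1-\theta)\phi_d^2]},
\end{equation}
which is strictly increasing in $\theta$. The end values may be infinite, and they are finite in case (A). Subtracting the two relations in Eq.~\eqref{KKT} gives three phases:
\begin{center}
\begin{tabular}{lll}
$b\le b_0$ & $X=0<Y$ & loop-current crystal (DDW)\\
$b_0<b<b_1$\quad & $X,Y>0$\quad & supersolid\\
$b\ge b_1$ & $Y=0<X$ & $p_z$-wave superfluid
\end{tabular}
\end{center}
In the supersolid, the pairing fraction $\theta=X/(X+Y)$ is fixed by $b=b_\theta$. The amplitudes are continuous in $b$. The window has width
\begin{equation}
b_1-b_0=\tfrac12\F{(\phi_p^2-\phi_d^2)\ln(\phi_p^2/\phi_d^2)}>0 .
\end{equation}

This window is reached at every sufficiently small $J$. Indeed, $b$ is continuous in $\nu$, and by Eq.~\eqref{scales} and Lemma~\ref{FS}(a) it tends to $+\infty$ at one end of $I$ and to $-\infty$ at the other. For $0<\theta<1$, $b_\theta$ is continuous and bounded on $I$. Hence $b_{1/4}<b<b_{3/4}$ on a nonempty open interval of $\nu$, where each order carries a finite fraction of the condensation energy.

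In case (A) there is also an exact statement, proved at the end of Appendix~\ref{appC}.

\begin{corollary}\label{exact}
In case (A), suppose that the limit of $b$ lies in $(b_0,b_1)$. For small $J$ the HFB equations have an exact solution of the form \eqref{state}, with self-consistent hopping, $\Delta\propto\sin k_z$ and $W\propto d_k$. Both gaps are nonzero, and
\begin{equation}\label{gap}
2J\int\frac{\sin^2k_z}{\mathcal E}=2J\int\frac{d_k^2}{\mathcal E}=1 .
\end{equation}
This solution is an exact minimizer among all states of uniform density, and it has the energy \eqref{cond}.
\end{corollary}

We now turn to the isotropic lattice of Ref.~\cite{ZY}, which is case (A) at $\kappa=1$ and finite $J$. The solutions found there have a CDW gap $\delta$, renormalized hoppings $t_\perp$ and $t_z$, and quasiparticle energies
\[
\tilde E_\pm=\Big[\big(2t_z\cos k_z\mp\sqrt{\varepsilon_\perp^2+\delta^2}\,\big)^2+\Delta(k)^2\Big]^{1/2},\qquad
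\varepsilon_\perp=-2t_\perp(\cos k_x+\cos k_y).
\]
The reported transition at $J\approx1.00$ is the point $\Delta=0$, $\delta=2t_z$.

\begin{proposition}\label{iso}
Such a solution is not a local minimum of Eq.~\eqref{energy} if
\begin{equation}\label{unstable}
J\int d_k^2\,(\tilde E_+^{-1}+\tilde E_-^{-1})>1 .
\end{equation}
This holds for every solution sufficiently close to $\Delta=0$, $\delta=2t_z$, whether supersolid or insulating.
\end{proposition}

\emph{Proof.} Let $H_0$ be the Bogoliubov-de Gennes matrix of the solution, so that $S=-\sgn H_0$. The operator $iU\sgn d_k$, extended to Nambu space as in Eq.~\eqref{S}, defines an involution $\mathcal C$ that anticommutes with every term of $H_0$. For $\eta>0$ put $\Theta=s|d_k|/\max(|H_0|,\eta)$. Then $S\cos\Theta+\mathcal C\sin\Theta$ is an admissible state.

Let $K_\eta=\frac12\sum_\pm\int d_k^2/\max(\tilde E_\pm,\eta)$. The expectation value of the mean-field Hamiltonian rises by at most $s^2K_\eta/4+o(s^2)$. The first-order change of the state has no pairing component. It is odd under $x\leftrightarrow y$, so it has no on-site or $z$-bond component either. On the four in-plane bonds it has a staggered part of size $sK_\eta$, which lowers the exchange energy by at least $Js^2K_\eta^2/2$. The total change is negative for small $s$ if $2JK_\eta>1$. Letting $\eta\to0$ gives Eq.~\eqref{unstable}.

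At $\Delta=0$, $\delta=2t_z$, integration over $k_z$ turns the left side of Eq.~\eqref{unstable} into $2J\int d_k^2/|\varepsilon_\perp|=\infty$. Fatou's lemma gives the last claim. \hfill$\square$

The continuous supersolid-insulator transition of Ref.~\cite{ZY} is therefore preempted by loop currents. This is an excitonic instability~\cite{HR} of the nested electron and hole bands.

\section{Excitations}
The quasiparticle energy of the state \eqref{state} is $\mathcal E(k)$. In case (A), the superfluid has nodal lines where the Fermi surface meets $k_z=0,\pi$. The DDW has nodal lines where it meets $k_x=\pm k_y$. In the supersolid, each order gaps the nodes of the other except at the eight points where these lines cross.

At those points the gradients of $\varepsilon$, $W$ and $\Delta$ are linearly independent, so the spectrum is conical. The density of states at low energy $\omega$ is proportional to $\omega^2$. It is proportional to $\omega$ in both neighboring phases and in the supersolid of Ref.~\cite{ZY}.

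\section{Superfluid density}
We compute the stiffness of the state \eqref{state} to leading order, holding the gaps fixed. This calculation is not part of Theorem~\ref{main}.

A phase twist $\mathbf A$ adds the Doppler term $\mathbf A\cdot\nabla\varepsilon$ to the mean-field Hamiltonian. This term commutes with the kinetic and pairing terms and anticommutes with the current term. In second order it lowers the energy by $\frac14\int(\mathbf A\cdot\nabla\varepsilon)^2W^2/\mathcal E^3$. The diamagnetic term raises the energy by $\frac12N\F{(\mathbf A\cdot\nabla\varepsilon_0)^2}$. Writing the sum as $\frac12\sum_\alpha\rho_s^\alpha A_\alpha^2$ and integrating over $\varepsilon$, we obtain
\begin{equation}
\rho_s^\alpha=N\Big\langle(\partial_\alpha\varepsilon_0)^2\,\frac{X\phi_p^2}{X\phi_p^2+Y\phi_d^2}\Big\rangle_F .
\end{equation}
The stiffness is positive in all three directions throughout the supersolid. It is of the order of the hopping, even though $\sigma$ is exponentially small.

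\section{Discussion and conclusion}
The anisotropy $\kappa\approx0.18$ requires only a deeper lattice along $z$. At this point $N\approx0.23$ and $\lambda\approx2.2$, so $\ln(1/\sigma)\approx2/J$ at weak coupling. Staggered currents can be converted into a density pattern by projecting onto double wells~\cite{Atala}.

Our results are statements about HFB theory at zero temperature. Among all states, optimality is proved up to a vanishing fraction of the condensation energy. The untruncated interaction is treated only in case (B), where we give no explicit bound on $\kappa$. We have not determined how much of the CDW supersolid of Ref.~\cite{ZY} survives the currents. Induced interactions beyond HFB theory are expected to rescale $\sigma_p$ and $\sigma_d$ by finite factors. That would displace the window without closing it, but we have not proved this.

In summary, supersolidity of a three-dimensional dipolar Fermi gas needs no threshold coupling. Wherever the two instabilities of Lemma~\ref{FS} cross, a supersolid of $p_z$ pairs and loop currents separates the superfluid from the current crystal.

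\appendix
\section{Eigenvalues on the Fermi surface}\label{appA}
We prove Lemma~\ref{FS}. Put $s=(\cos k_x+\cos k_y)/2$, which equals $-(\kappa/2)\cos k_z$ on the Fermi surface. At fixed $k_z$, $\mu$ is proportional to a measure $\mu_s$ on the curve of constant $s$, with
\[
\int d\mu_s=\mathsf K,\qquad \int d_k^2\,d\mu_s=(1+s^2)\mathsf K-2\mathsf E .
\]
Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $\sqrt{1-s^2}$. The mass $\mathsf K$ decreases with $|s|$. As $\kappa\to0$,
\[
\mathsf K=\mathcal L-\ln|2\cos k_z|+o(1),\qquad \mathcal L=\ln(16/\kappa).
\]

\emph{Case (A).} The kernel has finite rank. Its eigenfunctions and nonzero eigenvalues are
\begin{gather*}
\sin k_z:\ -4\F{\sin^2k_z},\qquad \cos k_z:\ -(4-\kappa^2)\F{\cos^2k_z},\\
d_k:\ 4\F{d_k^2},\qquad \sin k_{x},\ \sin k_y:\ 2\F{\sin^2k_x}.
\end{gather*}
The monotonicity of $\mathsf K$ gives $\F{\sin^2k_z}>1/2$, so the lowest eigenvalue is simple and belongs to $\sin k_z$.

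As $\kappa\to0$, $\F{d_k^2}\to1$ and $\F{\sin^2k_z}\to1/2$. At $\kappa=1$, cubic symmetry and $\varepsilon_0=0$ give $\F{d_k^2}=\frac34\F{\cos^2k_z}<\frac38$. The analytic function $\F{\sin^2k_z}-\F{d_k^2}$ therefore changes sign at an isolated zero in $(0,1)$. Near that zero $\F{d_k^2}>1/2$, so $2\F{\sin^2k_x}\le2-2\F{d_k^2}<1$ and the largest eigenvalue is simple. This proves (a) and (b). Part (c) holds because $\hat v(Q)=0$ by cubic symmetry.

For small $\kappa$ the crossing condition reads $1-2/\mathcal L\approx\frac12+1/(4\mathcal L)$. This gives $\kappa\approx16e^{-9/2}\approx0.18$.

\emph{Case (B).} Let $\omega(r)=(1+|r|)^{-3/2}$. The nonzero eigenvalues of $\mathcal U$ are those of $(u/\omega^2)\,\omega\mu\omega$ on $\ell^2(\mathbb Z^3)$, and $u/\omega^2$ is bounded.

The measure $\mu_s$ gives bounded mass to each dyadic annulus around the saddle points $(\pi,0)$ and $(0,\pi)$. Its Fourier coefficients are therefore $\mathsf K\,\varpi(r_\perp)+\beta_s(r_\perp)$, where $\varpi=[(-1)^x+(-1)^y]/2$. The remainder satisfies $|\beta_s|\le C\ln(2+|r_\perp|)$ and converges as $s\to0$. In the variables $(r_\perp,k_z)$,
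\begin{equation}\label{muexp}
\mu=\varpi+\mathcal L^{-1}\big[\beta_0-\varpi\ln|2\cos k_z|+o(1)\big].
\end{equation}
For $F\in\ell^2$, the Hausdorff-Young inequality bounds the $L^4(dk_z)$ norm of $(\omega F)(r_\perp,\cdot)$ by $C(1+|r_\perp|)^{-5/4}\|F(r_\perp,\cdot)\|_2$. Since $\sum_{r_\perp}(1+|r_\perp|)^{-5/2}\ln^2(2+|r_\perp|)<\infty$, dominated convergence shows that Eq.~\eqref{muexp} holds in operator norm for $\omega\mu\omega$.

At leading order the eigenfunctions are $e^{ink_z}$, with equal ($+$) or opposite ($-$) values at the two saddle points. The eigenvalue $u_n^\pm$ is the sum of $v(x,y,n)$ over even ($+$) or odd ($-$) values of $x+y$. For $n\neq0$, Poisson summation gives
\[
u_n^\pm=\tfrac12[v_n(0)\pm v_n(\pi,\pi)],\qquad v_n(q)=-2\pi\sum_{q'\in q+2\pi\mathbb Z^2}|q'|e^{-c|n||q'|}<0 .
\]
For $n=0$, $u_0^+=2^{-3/2}Z$ and $u_0^-=(1-2^{-3/2})Z$, where $Z=\sum_{r_\perp\ne0}|r_\perp|^{-3}$.

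Since $v(r_\perp,n)<|r_\perp|^{-3}$ for $n\ne0$, the largest eigenvalue is $u_0^-$, and it is simple. The Poisson formula shows that the lowest eigenvalue is $u_{\pm1}^+$, and that its modulus decreases strictly with $c$. This modulus diverges as $c\to0$. At $c=1$ it is at most $2$, because $v(0,0,1)=-2$ is the only negative term, whereas $u_0^->4$. There is thus a unique crossing $c_*<1$. It solves
\[
\sqrt2\,\pi^2\sum_{n\in\mathbb Z^2}|n|e^{-\sqrt2\pi c_*|n|}=u_0^-\approx5.84,
\]
which gives $c_*\approx0.63$.

The two lowest eigenfunctions, $\sin k_z$ and $\cos k_z$, have opposite parity in $z$ and do not mix. The term $\beta_0$ shifts their eigenvalues equally. The logarithm in Eq.~\eqref{muexp} multiplies them by $1+1/(2\mathcal L)$ and $1-1/(2\mathcal L)$, respectively. For small $\kappa$ the lowest eigenvalue is therefore simple and belongs to the odd function. The symmetries and the strict inequalities in (a) and (b) persist under the perturbation, on a small interval around $c_*$.

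Finally,
\[
\hat v(Q)=u_0^+-u_0^-+4\pi\sum_{q'\in(\pi,\pi)+2\pi\mathbb Z^2}\frac{|q'|}{e^{c|q'|}+1}
\]
decreases with $c$ and vanishes at $c=1$. This proves (c).

\section{Bound on local fluctuations}\label{appB}
For small $J$, Eq.~\eqref{normal} has a solution that is continuous in $\nu$ and lies within $O(J)$ of $\varepsilon_0$ in the H\"older norm $C^{1,1/4}$. To see this, note that $|r|^{5/4}u\in\ell^2$, so the right side of Eq.~\eqref{normal} maps such a ball into itself. The map is a contraction in the sup norm, because $\hat u$ is bounded and $\int|\sgn\varepsilon-\sgn\varepsilon'|\le C\|\varepsilon-\varepsilon'\|_\infty$. It preserves the lattice symmetries and nesting. The gradient of $\varepsilon$ does not vanish near the Fermi surface.

Let $L=\ln(1/\sigma)$, and let $E\ge\max(|\varepsilon|,\eta\sigma)$ be $Q$-periodic, with $\eta>0$ fixed. For any state put $q=g+\xi_N$ and $A=\tau(\varepsilon q)$.

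\begin{lemma}\label{LT}
Fix $r$ and let $z_j=q_{j+r,j}$. Then $z=z^\circ+z^\times$, where for every integer $R\ge1$
\begin{equation}\label{diag}
\av|z^\circ|^2\le CR\,\tau(Eq^2)+C2^{-R}A .
\end{equation}
The Fourier coefficients of $z^\times$ obey $|\hat z_p^\times|^2\le\Gamma(p)B_p$, with $B_p\ge0$ and $\sum_pB_p=\tau(Eq^2)$. Here $\Gamma\le CL$, and $\Gamma=o(L)$ uniformly outside any fixed neighborhood of $Q$. For $r=0$, $\tau(Eq^2)$ may be replaced by $\tau(Eq_e^2)$, where $q_e=(q+UqU)/2$.
\end{lemma}

\emph{Proof.} Let $z^\circ$ and $z^\times$ be the matrix elements of $q^\circ=(q+\xi_Nq\xi_N)/2$ and $q^\times=q-q^\circ$. Since $-1\le g\le1$, we have $0\le\xi_Nq^\circ=|q^\circ|\le2$ and $A=\tau(|\varepsilon||q^\circ|)$.

Let $\Pi_l$ project on $2^l\le|\varepsilon|<2^{l+1}$, for $l\in\mathbb Z$. Then $\|\Pi_l|j\rangle\|^2\le C2^l$. At a given site $j$ put
\[
x_l=\||q^\circ|^{1/2}\Pi_l|j\rangle\|+\||q^\circ|^{1/2}\Pi_l|j+r\rangle\|,\qquad A_j=\sum_l2^lx_l^2 ,
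\]
so that $\av A_j\le CA$. Write $z_j^\circ=\sum_lz_{j,l}$, where $z_{j,l}$ collects the terms $\langle j+r|\Pi_{l'}q^\circ\Pi_{l''}|j\rangle$ with $\max(l',l'')=l$.

Choose $l_0$ with $2^{l_0}$ within a factor of two of $A_j^{1/2}$. The bounds $x_l^2\le C2^l$ and $x_l^2\le2^{-l}A_j$ give $x_l\le CA_j^{1/4}2^{-|l-l_0|/2}$. Hence
\[
|z_{j,l}|\le2x_l\sum_{l'\le l}x_{l'}\le CA_j^{1/2}2^{-|l-l_0|/2}.
\]
The terms with $|l-l_0|>R$ thus sum to at most $C(2^{-R}A_j)^{1/2}$. The square of the sum of the other terms is at most $(2R+1)\sum_l|z_{j,l}|^2$. By the Schwarz inequality, $\av|z_{j,l}|^2\le C2^l\tau[\Pi_l(q^\circ)^2]$. Summing over $l$ and using $\tau[|\varepsilon|(q^\circ)^2]\le\tau(Eq^2)$ proves Eq.~\eqref{diag}.

The operator $q^\times$ connects only momenta on opposite sides of the Fermi surface. The Schwarz inequality in momentum space gives the stated bound, with
\[
\Gamma(p)=\int_{\varepsilon(k)\varepsilon(k+p)<0}\frac{2}{E(k)+E(k+p)}\le CL .
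\]
For small $p$ we have $\Gamma\le2\int_0^1ds\int\delta[(1-s)\varepsilon(k)+s\varepsilon(k+p)]$. This is bounded, because the interpolated dispersion is $C^1$-close to $\varepsilon_0$.

If instead $p\to p_0\ne0,Q$, then for every $\delta_0>0$,
\[
\Gamma\le2/\delta_0+CL\big[\mu\{|\varepsilon_0(k+p_0)|\le2\delta_0\}+o(1)\big].
\]
By compactness it suffices to show that $\mu\{\varepsilon_0(k+p_0)=0\}=0$. At almost every $k_z$, the Fermi surface and its translate are analytic loops. If two such loops share infinitely many points, they coincide and have the same center. This forces $p_{0\perp}=0$ or $(\pi,\pi)$, with $\cos(k_z+p_{0z})=\cos k_z$ or $-\cos k_z$, respectively. On a set of $k_z$ of positive measure, this requires $p_0=0$ or $Q$.

Finally, the maps $q\mapsto q^\circ$ and $q\mapsto q^\times$, and the projections $\Pi_l$, commute with conjugation by $U$. An operator that is odd under this conjugation has zero diagonal. For $r=0$, the terms $z_{j,l}$ and $z_j^\times$ therefore depend only on $q_e$. \hfill$\square$

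\section{Proof of Theorem~\ref{main} and Corollary~\ref{exact}}\label{appC}
Fix $0<\eta<1$. We first let $J\to0$ and then $\eta\to0$. The symbol $o_\eta$ denotes a quantity that vanishes in this double limit.

\emph{1. Choice of $E$.} Let $H^s$ be the Sobolev spaces on the Brillouin zone. Since $|u|\le C|r|^{-3}$, $u$ maps $H^{-1}$ boundedly into $H^2$. The eigenvalue equation thus extends $\phi_{p,d}$ to functions in $H^2$, which are H\"older continuous. We take
\[
E=\sqrt{\varepsilon^2+\sigma^2(M^2+\eta^2)} .
\]
For $F_1,F_2\in H^1$, the integral $\int F_1^*F_2\,\delta(\varepsilon-x)$ is H\"older continuous in $x$ near $0$, uniformly in $J$. This follows by using $\varepsilon$ as a local coordinate and applying the Schwarz inequality along that coordinate. Integrating over $x$ gives, as bounded forms on $H^1$ and for $\sigma'$ comparable to $\sigma$,
\begin{align}
(\varepsilon^2+\sigma'^2)^{-1/2}&=2N\ln(1/\sigma')\,[\mu+o(1)],\label{log}\\
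E^{-1}-(\varepsilon^2+\sigma'^2)^{-1/2}&=N\mu\ln\frac{\sigma'^2}{\sigma^2(M^2+\eta^2)}+o(1).\label{diff}
\end{align}
Equation~\eqref{log} holds for any $\sigma'\to0$. The function $\zeta=\xi_N-\xi$ is odd in $\varepsilon$ to leading order, so the same argument gives $\|\zeta\|_{H^{-1}}\le C\sigma^{1+\gamma}$ for some $\gamma>0$.

The operators $E\pm Gu$ are nonnegative exactly when the eigenvalues of $GuE^{-1}$ lie in $[-1,1]$. We regard $GuE^{-1}$ as an operator on $H^2$. The nonzero eigenvalues of $u\mu$ on this space are those of $\mathcal U$. Equation~\eqref{log} therefore proves Eq.~\eqref{scales}, and in particular $2NG\lambda L\to1$.

Now use Eq.~\eqref{diff} with $\sigma'=\sigma_p$ or $\sigma_d$, where the relevant extreme eigenvalue has modulus exactly one. First-order perturbation theory gives the extreme eigenvalues $-\Lambda_p$ and $\Lambda_d$ of $GuE^{-1}$:
\begin{equation}\label{Lambda}
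1-\Lambda_{p,d}=NG\lambda\big[\F{\phi_{p,d}^2\ln(M^2+\eta^2)}\mp b+o(1)\big].
\end{equation}
By Eq.~\eqref{KKT} and $\eta>0$, both are positive for small $J$. Thus $E\pm Gu\ge0$. The eigenfunctions $\chi_{p,d}$ converge uniformly to $\phi_{p,d}$ and have the same symmetries. All other eigenvalues have modulus at most $1-\gamma_0$, with $\gamma_0>0$ independent of $\eta$.

\emph{2. Lower bound.} Put $w=\chi_d/E$ and $h=\chi_p/E$. Decompose
\[
y_j=\alpha_jw+y_j^\perp,\qquad f_j=\beta_jh+f_j^\perp,
\]
orthogonally for the inner product $\langle\cdot,E\,\cdot\rangle$. Let $B_\perp$ be the contribution of $y^\perp$ and $f^\perp$ to $B$. Then $\mathcal Q\ge\gamma_0B_\perp$.

Since $\|y\|\le2$ and $\|f\|\le1$, the shell $\sigma\le|\varepsilon|\le2\sigma$ contributes at most $C\sigma^2$ to $B$. On this shell $\int Ew^2$ and $\int Eh^2$ are bounded below. Therefore
\begin{equation}\label{apriori}
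\av(|\alpha|^2+|\beta|^2)\le C(\sigma^2+B_\perp),\qquad B\le CL(\sigma^2+B_\perp).
\end{equation}
Also $q=y+\zeta$, which gives $2A=B+D-\int(E-|\varepsilon|)^2/E\le B+D$.

The functions $w$ and $\zeta$ are supported on displacements $r$ with $x+y+z$ odd. Hence $\tau(Eq_e^2)\le B_\perp$. Apply Lemma~\ref{LT} with $r=0$ and $R\approx G^{-1/2}$. We have $GL=O(1)$, and the negative part of $\hat v(p)$ tends to zero as $p\to Q$ by Lemma~\ref{FS}(c). It follows that
\begin{equation}
e_H\ge-CG(RB_\perp+2^{-R}A)-o(1)B_\perp\ge-o(1)(\sigma^2+B_\perp+D).
\end{equation}

By Eq.~\eqref{normal}, the second term of Eq.~\eqref{identity} is $-\frac G2\tau[(u\zeta)y]$. Equation~\eqref{log} gives $\av\|y_j\|_{H^{-1}}^2\le CLB$. This term is therefore at most $CG\sigma^{1+\gamma}\sqrt{LB}=o(\sigma^2+B_\perp)$ in modulus.

For the constant term we use $\int_{-\infty}^\infty dx\,(\sqrt{x^2+m^2}-|x|)^2/\sqrt{x^2+m^2}=m^2$ and obtain
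\[
e_0-e_N=-\frac14\int\frac{(E-|\varepsilon|)^2}{E}-\frac G4\sum_ru(r)\zeta(r)^2=-\frac N4\sigma^2[X+Y+\eta^2+o(1)].
\]
Every state thus satisfies
\begin{equation}\label{lower}
e-e_N\ge-\tfrac14N\sigma^2[X+Y+\eta^2+o(1)]+\tfrac18(\gamma_0B_\perp+D).
\end{equation}

\emph{3. Upper bound.} Take the state \eqref{state} with $\Delta=\sigma\sqrt X\chi_p$ and $W=\sigma\sqrt Y\chi_d$. It has $D=e_H=0$. Its columns $(y_j,f_j)$ equal $(\pm iW/E,\Delta/E)$ up to a remainder of squared $E$-norm
\[
\int\frac{(E-\mathcal E)^2}{E}\le C[\eta^2+o(1)]\sigma^2 .
\]
Since $0\le E\pm Gu\le2E$, the remainder contributes $o_\eta\sigma^2$ to $\mathcal Q$. The main part contributes
\[
(1-\Lambda_d)\int W^2/E+(1-\Lambda_p)\int\Delta^2/E .
\]
This is also $o_\eta\sigma^2$, by Eq.~\eqref{Lambda} and the cases of equality in Eq.~\eqref{KKT}. The second term of Eq.~\eqref{identity} is $o(\sigma^2)$ as before. Letting $\eta\to0$ sufficiently slowly proves (i).

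\emph{4. The currents.} For states with the energy \eqref{cond}, Eq.~\eqref{lower} gives $B_\perp+D=o_\eta\sigma^2$. In particular $A$ and $\tau(Eq^2)$ are $O(L\sigma^2)$.

By the Schwarz inequality, $y_j^\perp(r)$ and $f_j^\perp(r)$ have root mean square $O(\sqrt L\,\sigma)$ at fixed $r$. Up to errors with root mean square $o(L\sigma)$, we therefore have
\begin{equation}\label{bonds}
q_{j\pm\hat x,j}=\frac{C_d}{G\lambda}\alpha_j,\qquad |f_{j+\hat z,j}|=\frac{|C_p|}{G\lambda}|\beta_j| .
\end{equation}
Put $z_j=q_{j+\hat x,j}$. Hermiticity of $q$ and Eq.~\eqref{bonds} give $z_{j-\hat x}^*=z_j$ to this accuracy. Lemma~\ref{LT} with $R=1$ shows that the Fourier weight of $z$ away from $Q$ is $o(L^2\sigma^2)$. This is the last claim of (ii). It also gives $z_{j-\hat x}=-z_j$ to the same accuracy. Hence $z_j$ is imaginary to leading order, and $\av({\rm Re}\,\alpha)^2=o(\sigma^2)$.

\emph{5. Local amplitudes.} Let $T(k)=t(k)\psi(\varepsilon/\sigma)$, where $t$ and $\psi$ are smooth, real and even, and $\psi\not\equiv0$ is supported in $1\le|x|\le2$. The numbers
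\[
\mathsf n_j=\langle j|T(1-g^2-ff^\dagger)T|j\rangle
\]
are nonnegative, and $\av\mathsf n_j\le CD/\sigma=o_\eta\sigma$.

As operators, $g=-\xi+\alpha^*w+y^{\perp\dagger}$ and $f^\dagger=\beta^*h+f^{\perp\dagger}$. Dropping the $\perp$ parts changes $\mathsf n_j$ by $o_\eta\sigma$ on average. The cross term between $\xi$ and $\alpha^*w$ involves only ${\rm Re}\,\alpha$, because $\xi T$ and $wT$ have real kernels. It is $o(\sigma)$ by step 4. Thus, up to $o_\eta\sigma$ on average,
\[
\int T^2(1-\xi^2)=\sum_i\big[|\alpha_i|^2|(wT)(i-j)|^2+|\beta_i|^2|(hT)(i-j)|^2\big].
\]
The functions $wT$ and $hT$ vary on the scale $\sigma$ in momentum. Their kernels therefore carry a vanishing fraction of their weight beyond any distance much larger than $1/\sigma$. Averaging over a cube of side $\ell$ and integrating over $\varepsilon$ gives
\[
\av_j\Big|\Big\langle t^2\Omega\,\Big\{\big(X-\sigma^{-2}[|\beta|^2]_j\big)\phi_p^2+\big(Y-\sigma^{-2}[|\alpha|^2]_j\big)\phi_d^2\Big\}\Big\rangle_F\Big|=o_\eta ,
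\]
where $\Omega(k)=\int dx\,\psi(x)^2/(x^2+M^2)>0$. Since $\phi_p^2$ and $\phi_d^2$ are linearly independent, two choices of $t$ give an invertible linear system for the two brackets. Equation~\eqref{bonds} converts the result into (ii). \hfill$\square$

\emph{6. Proof of Corollary~\ref{exact}.} Minimize $e$ over the states $g=-\xi+iwU$, $f=h$, where $\xi$, $w$ and $h$ are now arbitrary real functions with the symmetries of $\varepsilon_0$, $d_k$ and $\sin k_z$, and $\xi^2+w^2+h^2\le1$. This set is convex and weakly compact, and $e$ is weakly continuous on it, so a minimizer exists. First-order optimality gives the form \eqref{state}, with
\[
\varepsilon=\varepsilon_0+Gu\xi,\qquad W=Guw\propto d_k,\qquad \Delta=-Guh\propto\sin k_z .
\]

The set contains the trial state of step 3. By Theorem~\ref{main}(ii), both gaps are therefore nonzero and of order $\sigma$, and Eq.~\eqref{gap} follows. Thus $Gu\mathcal E^{-1}$ has the eigenvalues $\pm1$. The gaps vanish together only linearly and at isolated points of the Fermi surface. Hence $\mathcal E^{-1}=2NL[\mu+o(1)]$ on the finite-dimensional range of $u$, and the remaining eigenvalues lie in $(-1,1)$ for small $J$.

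Now apply Eq.~\eqref{identity} with the self-consistent $\varepsilon$ and $E=\mathcal E$. The second term vanishes, and $D,\mathcal Q\ge0$ for every state. For the solution itself $D=\mathcal Q=0$. Since $e_H=0$ at uniform density, the corollary follows. \hfill$\square$

\end{document}
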